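# Morphing Contact Representations by Convex Polygons in Linearly Many Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a contact representation of a plane graph, the vertices are interior-disjoint shapes that touch exactly when the vertices are adjacent. Angelini, Chaplick, Cornelsen, Da Lozzo, and Roselli studied morphs between representations of triangulations by axis-aligned right triangles. They showed that a piecewise linear morph need not exist, and that $O(n^2)$ steps suffice when it does.

We prove that the obstruction disappears when the triangles may change shape. Any two triangle contact representations of any $n$-vertex plane graph, with no point in three triangles, are joined by a piecewise linear morph with $O(n)$ steps. The same holds for convex polygons with at most $k$ corners, for every $k\ge3$ and with a constant independent of $k$. The linear bound is optimal. We also show that any two combinatorially equivalent contact systems of line segments, degenerate or not, can be morphed in $O(n)$ steps.

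## 1 Introduction

We ask whether two contact representations of the same plane graph can always be deformed into each other, and how many elementary motions this takes.

For $3\le k\le\infty$, let $\mathcal F_k$ be the family of convex polygons with non-empty interior and at most $k$ corners. An *$\mathcal F_k$-contact representation* of a plane graph $G$ assigns interior-disjoint polygons from $\mathcal F_k$ to the vertices. Two polygons intersect if and only if their vertices are adjacent, and the arrangement induces the embedding of $G$. A contact may be a point or a segment. We require that no point lies in three polygons, so every face of $G$ is visible as a hole. Every plane graph has an $\mathcal F_3$-contact representation [11].

A *morph* is a continuous family of such representations. It is *linear*, or a *step*, if each polygon is given by a cyclic list of boundary points that includes its corners, and these points move along straight lines at constant speed. For triangles, the list consists of the three corners. A *piecewise linear morph* is a sequence of steps, and its *length* is their number.

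**Morphs of Node-Link Diagrams.** Cairns [4] and Thomassen [16] proved that any two planar straight-line drawings of a plane graph can be morphed into each other. Alamdari et al. [2] showed that $\Theta(n)$ steps are sufficient and sometimes necessary. Floater and Gotsman [9] obtained non-linear morphs by interpolating the weights in Tutte's equations [17]. Erickson and Lin [8], following Chambers et al. [6], observed that changing the weights of one edge at a time gives linear morphs. We use their idea throughout.

**Morphs of Contact Representations.** Angelini et al. [3] considered *RT-representations* of triangulations, in which every triangle is the lower-right half of an axis-parallel rectangle. Two of these admit a piecewise linear morph exactly when their Schnyder woods are related by flips of faces, and then $O(n^2)$ steps suffice. Separating triangles can thus be an obstruction. They asked about general plane graphs, lower bounds, and other shapes, in particular degenerate contact systems of segments. Chaplick et al. [7] found a similar obstruction for rectangular duals. They avoid it, in $O(n^2)$ steps, by letting rectangles become pentagons. We know of no earlier result showing that all triangle contact representations of a plane graph can be morphed into each other, even by non-linear motions.

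The *existence* of straight realizations of contact systems is well understood. De Fraysseix and Ossona de Mendez [10] characterized the stretchable contact systems of arcs. Haas et al. [12] and Aerts and Felsner [1] constructed realizations by directed versions of Tutte's theorem. Our Lemma 7 is a variant of their results.

**Our Contribution and Outline.** We prove the analogue of the theorem of Alamdari et al. for contact representations: *for every $k\ge 3$, any two $\mathcal F_k$-contact representations of any $n$-vertex plane graph are joined by a piecewise linear morph of length $O(n)$* (Theorem 1). In particular, the space of these representations is path-connected.

The proof uses the corners that touch nothing. Such a corner can travel around its polygon, or take over a contact and thereby release a corner of a neighbor, much like a pebble in the pebble game [13]. The difficulty is that a move may lead to a combinatorial structure that convex polygons cannot realize.

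After the definitions in Section 2, we show in Section 3 that realizability is governed by a network flow with unit capacities. Following this flow keeps the structure realizable and takes linearly many moves. Section 4 provides the geometric tools. In Section 5 we realize each move by at most three steps and prove Theorem 1. There we also morph straight-line drawings while preserving prescribed collinearities (Theorem 2), which answers the question on segments from [3]. Section 6 shows that the linear bound is optimal and that Theorem 1 fails for segments.

## 2 Definitions and Preliminaries

**Basics.** Plane graphs are simple and need not be connected. An *angle* is a sector between consecutive edges at a vertex. We use two published facts.

- The inner edges of a plane triangulation can be oriented so that inner vertices have out-degree 3 and outer vertices have out-degree 0 [15].
- A placement of the vertices of a plane triangulation in which the outer triangle and all inner faces are non-degenerate and correctly oriented is a planar straight-line drawing (see, e.g., [14]).

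**Patterns.** A *pattern* is a plane graph $B$ without isolated vertices, with the following data. Some vertices are *flat*, and each of them has a specified *flat pair* of incident edges. Some bounded faces, each bounded by a cycle, are *solid*. All other faces are *holes*. Every non-flat vertex must be incident to a hole. An angle is *straight* if its two edges are the flat pair of its apex.

A *drawing* of $B$ is a planar straight-line drawing with the given embedding in which every flat pair is collinear and every non-straight angle of a solid face is smaller than $\pi$.

An *angle assignment* gives every angle of $B$ a positive measure such that:

1. the measures sum to $2\pi$ around each vertex, and to $\pi$ on either side of a flat pair;
2. angles of solid faces have measure at most $\pi$;
3. in each connected component, a bounded face of length $L$ has total measure at most $(L-2)\pi$.

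Every drawing yields an angle assignment with equality in Condition 3.

**Linear Systems.** A *system* consists of a finite set of vertices, some of which are *roots* with fixed positions in the plane. Every other vertex $x$ has a *row*, that is, a probability vector $(w_{xy})_{y\ne x}$, and the equation $p(x)=\sum_y w_{xy}p(y)$. We say that $x\to y$ is an *arc* if $w_{xy}>0$. The system is *rooted* if every vertex has a directed path to a root. This holds if and only if the solution $p$ is unique.

**Lemma 1.** *Suppose that two rooted systems differ only in the row of $x$. Then the solutions for the convex combinations of the two rows trace the linear morph between the two solutions.*

*Proof.* Let $g(y)$ be the probability that the random walk from $y$ reaches $x$ before a root. Treating $x$ as an additional root gives $p(y)=q(y)+g(y)p(x)$, where $q$ and $g$ do not depend on the row of $x$. The equation of $x$ becomes

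$$p(x)=\frac{\sum_y w_{xy}\,q(y)}{\sum_y w_{xy}\,(1-g(y))}.\tag{1}$$

The denominator is positive for a rooted system. As the row is interpolated, $p(x)$ therefore runs monotonically along a segment, and every $p(y)$ is an affine function of $p(x)$. ∎

## 3 Contact Representations and Their Types

### 3.1 From Representations to Types

A contact is *generic* if it is a single point that is a corner of one polygon and an interior point of a side of the other. A representation is *generic* if all its contacts are.

**Lemma 2.** *(a) A contact along a segment can be reduced to either of its endpoints by an arbitrarily short step that keeps generic contacts generic.*

*(b) Every representation can be morphed in $O(n)$ steps, without creating corners, into a generic one with $O(n)$ corners.*

*Proof.* At each point contact, and at each end of a contact segment, choose a corner $c$ located there. *Tie* it to a side $yy'$ of the other polygon that contains the contact, by the equation $p(c)=(1-\lambda)p(y)+\lambda p(y')$. Coinciding corners count as different variables, and the untied corners are the roots.

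This system is rooted. Otherwise some set of tied corners is closed under arcs. A corner at an extreme point of this set has an arc to a coinciding corner of another polygon. But only one corner is tied at any point, a contradiction.

Small changes to the system keep non-adjacent polygons disjoint. While a contact's equation is kept, that contact persists, and if it is a point it remains a point.

(a) Let $c$ be the tied corner at the end to be released. Add to its equation a small vector normal to $yy'$, pointing away from the polygon of $yy'$. The solution depends affinely on this vector, so we get a linear morph. The two sides still meet at the other end, where a corner is tied, and they open up from there.

(b) We first reduce the number of corners. In the polygon of $v$, mark the corners of extreme $x$-coordinate. For each neighbor, mark both ends of one side containing the contact. Mark at least three corners in total. Between consecutive marked corners, move all other corners vertically onto the chord. In this single step every polygon shrinks, stays convex, and keeps its contacts. At most $2\deg(v)+4$ corners remain.

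By (a), we can next turn all contacts into points. Consider a contact $m$ between two corners. The angles around $m$ are $\beta_1,\gamma_1,\beta_2,\gamma_2$, where $\beta_1,\beta_2$ belong to the polygons.

If $\beta_1+\gamma_1=\pi$, two sides continue each other at $m$. Move the root at $m$ slightly, perpendicular to them. Their far ends move by a strictly smaller amount, since a corner that moves by the full amount depends on this root alone and hence lies at $m$. So we may assume $\beta_1+\gamma_1\ne\pi$, and by symmetry $\beta_1+\gamma_1<\pi$.

Then the first polygon, except for $m$, lies strictly beyond the line through a side of the second polygon at $m$. Tie its corner to this side and change $\lambda$ slightly. By Lemma 1, this step makes the contact generic. ∎

In a generic representation, direct each edge from $u$ to $v$ if a corner of $u$ touches a side of $v$. Corners that touch nothing are *free*. Each free corner lies in an angle of $G$.

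A *type* $\sigma$ consists of an orientation of $G$ and a number $F_\alpha\ge0$ of free corners for each angle $\alpha$. (An isolated vertex has one angle.) The number $k_v$ of corners of $v$ is its out-degree plus its number of free corners, and we require $k_v\ge3$.

A type determines a pattern $B_\sigma$. Its vertices are the corners, and its solid faces are the polygons. The contact point of an edge $(u,v)$ is flat, with its flat pair on the boundary of $v$. The drawings of $B_\sigma$ are exactly the generic representations of type $\sigma$.

**Moves.** For an edge $e=(u,v)$, let $\alpha_1,\alpha_2$ be the angles before and after $e$ in counter-clockwise order around $v$. Let $\alpha_3,\alpha_4$ be those before and after $e$ around $u$. Then $\alpha_1,\alpha_4$ lie in one face of $e$, and $\alpha_2,\alpha_3$ in the other. There are three kinds of *moves* on types.

- A *turn* takes a free corner from $\alpha_1$ to $\alpha_2$, or from $\alpha_3$ to $\alpha_4$.
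- A *jump* takes a free corner from $\alpha_1$ to $\alpha_4$ and reverses $e$.
- A *deletion* removes a free corner of a vertex $v$ with $k_v\ge4$.

Turns and jumps do not change any $k_v$.

### 3.2 From Types to Angle Assignments

In the rest of this section $G$ is connected. We call its vertices and faces *cells*. All cells except the outer face are *bounded*. Let $\ell_f$ be the length of a face $f$, and $F_f$ its number of free corners. Put

$$\operatorname{cap}(v)=k_v-2,\qquad \operatorname{cap}(f)=\ell_f-2,$$

and extend $\operatorname{cap}$ additively to sets of bounded cells.

The cells of a free corner are its vertex and its face. The cells of the corner used by an edge $(u,v)$ are $u$ and the faces on both sides of the edge. For a set $X$ of bounded cells, let $i(X)$ count the corners with all cells in $X$, and let $j(X)$ count those with some cell in $X$. A type is *feasible* if $i(X)<\operatorname{cap}(X)$ for every non-empty such $X$.

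**Lemma 3.** *If $B_\sigma$ has a drawing, then $i(X)<\operatorname{cap}(X)<j(X)$ for every non-empty set $X$ of bounded cells. If $\sigma$ is feasible, then $B_\sigma$ has an angle assignment.*

*Proof.* Measure angles in units of $\pi$. Let a corner with interior angle $\beta$ give the *share* $\beta$ to its vertex. If it is free, it gives $1-\beta$ to its face. Otherwise it gives the two hole angles at its contact point to the respective faces. Angle assignments then correspond to the ways in which every corner splits one unit into positive shares so that each bounded cell $x$ receives at most $\operatorname{cap}(x)$.

In a drawing, $x$ receives exactly $\operatorname{cap}(x)$. Since the dual of $G$ is connected, some corner has cells both inside and outside $X$. This gives both strict inequalities.

Conversely, let $\sigma$ be feasible. Corners incident to the outer face give their whole unit to it. For small $\varepsilon>0$ we have $i(X)\le(1-\varepsilon)\operatorname{cap}(X)$ for all $X$. By the fractional form of Hall's theorem, the other corners can distribute their units within the capacities $(1-\varepsilon)\operatorname{cap}$. A small perturbation makes all shares positive. ∎

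### 3.3 From Types to Flows

Define the *surplus* of the bounded cells by

$$s_v=3-k_v,\qquad s_f=F_f-(\ell_f-3).$$

The *network* of $\sigma$ has a node for each cell, a node for each angle, and a *gate* for each angle. An angle $\alpha$ at a vertex $v$ in a face $f$ contributes the following arcs:

- $f\to\alpha$, of capacity $F_\alpha$;
- $\alpha\to f$ and $\alpha\to v$, of infinite capacity;
- an arc of capacity 1 from $\alpha$ to its gate;
- arcs of infinite capacity from this gate to the angles that a free corner in $\alpha$ could reach by one turn or one jump.

A *plan* is an integral flow that is conserved at angles and gates and has net outflow at least $s_x$ at every bounded cell $x$. If $G$ is a single vertex, every type is feasible and the zero flow is a plan, so assume that $G$ has an edge.

Let $Q$ be the plane multigraph whose nodes are the cells and whose edges are the angles, each joining its vertex to its face. The faces of $Q$ correspond to the edges of $G$, with boundaries $\alpha_1,\alpha_2,\alpha_3,\alpha_4$. In a subgraph of $Q$ that avoids the node of the outer face, we regard the face containing this node as unbounded.

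By the max-flow min-cut theorem, a plan exists if and only if, for every node set avoiding the outer face, the capacity leaving the set is at least its surplus. Consider such a set with finite outgoing capacity. Its cells $X$ and its angles $P$ form a subgraph $(X,P)$ of $Q$. The capacity is smallest when the set contains exactly the gates whose out-neighbors all lie in $P$. Write $F(P)=\sum_{\alpha\in P}F_\alpha$ and

$$t(P)=\sum_{e}\bigl([\alpha_1,\alpha_2,\alpha_4\in P]+[\alpha_3,\alpha_4\in P]\bigr),$$

where a bracket is 1 if its statement holds and 0 otherwise. The outgoing capacity is then $\sum_{f\in X}F_f-F(P)+|P|-t(P)$, and the surplus is $\sum_{f\in X}F_f-\operatorname{cap}(X)+|X|$. Hence a plan exists if and only if

$$F(P)+t(P)+|X|-|P|\le\operatorname{cap}(X)\tag{2}$$

holds for all subgraphs $(X,P)$ of $Q$ that avoid the outer face.

**Lemma 4.** *Every feasible type has a plan.*

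*Proof.* Both sides of (2) are additive over the components of $(X,P)$, so assume that it is connected. Let $r$ edges of $G$ have all four angles in $P$. Each gives a bounded face of $(X,P)$, so $|X|-|P|\le1-r$ by Euler's formula.

These $r$ edges contribute 2 to $t(P)$, and the other edges contribute at most 1. If $(u,v)$ contributes at all, then $u$ and both faces of the edge lie in $X$. Thus $F(P)+t(P)-r\le i(X)$. The left side of (2) is therefore at most $i(X)+1\le\operatorname{cap}(X)$. ∎

**Lemma 5.** *Suppose that $B_\sigma$ has a drawing, that $\sigma'$ arises from $\sigma$ by a move, and that $\sigma'$ has a plan. Then $\sigma'$ is feasible.*

*Proof.* A move lowers $\operatorname{cap}(X)-i(X)$ by at most one. This is clear for turns and deletions. A jump replaces two corners with cell sets $\{v,f\}$ and $\{u,f,f'\}$ by two with cell sets $\{v,f,f'\}$ and $\{u,f\}$. If $X$ contains both new sets, it contains both old ones.

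Hence a set $X$ that violates feasibility in $\sigma'$ satisfies $i(X)=\operatorname{cap}(X)-1$ in $\sigma$. We apply Lemma 3 to $\sigma$ twice.

First, the induced subgraph $Q[X]$ is connected, because $\operatorname{cap}-i$ is additive over its components and is at least 1 on each.

Second, no bounded face of $Q[X]$ contains nodes of $Q$. Suppose that one contains exactly the nodes $Z\ne\emptyset$. The cells of a corner lie on a common face of $Q$, so a corner with a cell in $Z$ has all its cells in $X\cup Z$. Then $i(X\cup Z)\ge i(X)+j(Z)\ge\operatorname{cap}(X\cup Z)$, which is impossible.

So the bounded faces of $Q[X]$ are faces of $Q$. For $(X,P)=Q[X]$ and the type $\sigma'$, both estimates in the proof of Lemma 4 are now equalities. Thus (2) says that $i(X)+1\le\operatorname{cap}(X)$ in $\sigma'$, a contradiction. ∎

## 4 Geometric Tools

A plane graph is *framed* if its outer face is bounded by a triangle, the *frame*. A system *on* such a graph has the three frame vertices as roots, placed with the correct orientation, and all its arcs run along edges. The next lemma is a form of the all-minors matrix-tree theorem [5].

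**Lemma 6.** *Let $p$ solve a rooted system on a framed plane graph. Let $a,b,c$ appear counter-clockwise on a bounded face whose boundary is a cycle. Then the signed area of $p(a)p(b)p(c)$ is non-negative. It is positive if there are three vertex-disjoint directed paths from $\{a,b,c\}$ to the roots.*

*Proof.* Fix a non-root $x$ and use the notation of Lemma 1. The area is an affine function of $p(x)$, because the quadratic term is a multiple of $\det(p(x),p(x))=0$.

Keeping only one arc $x\to y$ out of $x$ gives a rooted system exactly if $g(y)<1$. If $g(y)=1$, then $q(y)=0$. So by (1), $p(x)$ is a convex combination, with positive coefficients, of its positions in these rooted systems. The same then holds for the area.

Repeat this for every non-root. The area becomes a combination, with positive coefficients, of its values for all spanning forests of arcs directed towards the roots. For a forest, each vertex is placed at its root. The area is zero unless $a,b,c$ lie in different trees. In that case it is positive, since disjoint paths in the plane preserve the cyclic order. Finally, three disjoint paths to the roots extend to a spanning forest. ∎

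**Fillings.** Let $B$ be a framed pattern with non-flat frame vertices. Any drawing can be framed by adding a large triangle as a new component. From now on, holes are bounded. A *filling* of $B$ triangulates every hole using new *Steiner vertices*, with no new edge between two vertices of $B$.

Given an angle assignment, a system on a filling is *admissible* if it satisfies the following conditions.

- **(A1)** The arcs out of a flat vertex run exactly along its flat pair.
- **(A2)** The Steiner vertices of each hole induce a digraph that stays non-empty and strongly connected when at most two vertices are deleted.
- **(A3)** Each angle on the outer boundary of a hole contains at least three arcs from Steiner vertices to its apex.
- **(A4)** Each non-flat non-root vertex $x$ of $B$ has an *open* angle, meaning an angle of a hole that contains at least three arcs from $x$ to Steiner vertices. Moreover, the edges of $B$ at $x$ that carry an arc out of $x$ or bound an open angle divide the neighborhood of $x$ into open angles and sectors of measure at most $\pi$.

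Adding arcs out of non-flat vertices preserves admissibility.

**Lemma 7.** *An admissible system is rooted, and its solution is a planar drawing of the filling that restricts to a drawing of $B$.*

*Proof.* Let $S$ be a set of at most two vertices. Let $W$ consist of the vertices outside $S$ that have no path to a root avoiding $S$. All arcs out of $W$ end in $W\cup S$. Let $K$ be the subgraph of $B$ induced by its vertices in $W\cup S$.

Call a hole *trapped* if it has a Steiner vertex in $W$. By (A2) and (A3), the outer boundary of a trapped hole lies in $K$. By (A4), an open angle at a vertex of $W$ lies in a trapped hole.

*The graph $K$ is a forest.* Otherwise, choose a component $K_0$ of $K$ that has a cycle and is not enclosed by another component. Let $x\in W$ be a vertex of $K_0$. If $x$ is flat, its flat pair lies in $K_0$. If not, consider an open angle at $x$. The outer boundary of its hole lies in $K$, and by the choice of $K_0$ it lies in $K_0$. So both edges of the angle belong to $K_0$, and the angle lies in a bounded face of $K_0$. In either case, by (A1) or (A4), every angle of the outer face of $K_0$ at $x$ has measure at most $\pi$.

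Add to $K_0$ everything it encloses in its component of $B$. Suppose that the resulting connected graph has $b$ bounded faces. By Euler's formula, the sum of $\theta-\pi$ over the measures $\theta$ of all its angles is $2\pi(1-b)$. Each bounded face contributes at most $-2\pi$. So the outer face, which is that of $K_0$, contributes at least $2\pi$.

Vertices of $W$ contribute at most 0 to this amount. A vertex of $S$ contributes at most $\pi$, with equality only if it is a leaf of $K_0$. Therefore $S$ consists of two leaves of $K_0$, and all other outer angles have measure exactly $\pi$. Walk along $K_0$ from one leaf. Each vertex of $W$ that we reach has measure $\pi$ on both sides of the edge by which we arrive, so it has degree two. Thus $K_0$ is a path, a contradiction.

*The structure of $W$.* Since $K$ is a forest, no hole is trapped. So $W$ consists of flat vertices, and each has degree at least two in $K$. If $W\ne\emptyset$, then $S$ consists of two leaves of $K$, and $K$ is a path that follows the flat pair at each inner vertex. Taking $S=\emptyset$ shows that the system is rooted.

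*Planarity.* By Menger's theorem, three vertices without disjoint paths to the roots lie on such a path $K$. This is impossible for a triangle in a hole, which has a Steiner vertex. It is also impossible for the three vertices of a non-straight solid angle. By Lemma 6, all these triples have positive area.

Every solid face has a non-straight angle, by Condition 3. At a straight angle, the two edges are both of length zero or both of positive length. Hence no edge of a solid face has length zero.

Triangulate each solid face from the centroid of its vertices. The area of the triangle on an edge $ab$ is the average of the areas of $abx$ over the vertices $x$ of the face. These areas are non-negative by Lemma 6, and they do not all vanish. Now all triangles have positive area, so the placement is a planar drawing. Flat pairs are collinear by (A1). ∎

A filling is *rich* if the Steiner vertices of each hole induce a 3-connected graph and every angle of a hole contains at least three edges to Steiner vertices. A system is *full* if it satisfies (A1) and all other non-roots have arcs to all their neighbors. A full system on a rich filling is admissible for every angle assignment.

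**Collars.** Given a drawing of $B$, we build a *collar* along each boundary walk of each hole. In each angle of the walk, place five Steiner vertices on a tiny circular arc, the first and last close to the two edges, and join them to the apex. Connect all these vertices, in their order along the walk, into a cycle called the *ring*. Draw a parallel cycle slightly deeper in the hole, and join corresponding vertices. The two cycles form a prism, which is 3-connected. Then triangulate what remains of the holes without further vertices. We call the result a *collar filling*.

**Lemma 8.** *A collar filling is rich, and its drawing solves some full system.*

*Proof.* Take the Steiner graph of a hole and add, for each ring, a vertex adjacent to the whole ring. This gives a triangulation of the sphere, which is 3-connected. After two Steiner vertices are deleted, any passage through an added vertex can be rerouted through the corresponding prism. So the Steiner graph is 3-connected.

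At a non-flat non-root vertex, all angles of the filling are smaller than $\pi$. The vertex is thus a convex combination of all its neighbors with positive coefficients. ∎

## 5 A Morphing Algorithm

This section proves our main result.

**Theorem 1.** *Let $G$ be an $n$-vertex plane graph and let $3\le k\le\infty$. Any two $\mathcal F_k$-contact representations of $G$ are joined by a piecewise linear morph of length $O(n)$, where the constant does not depend on $k$.*

We first realize a single move (Section 5.1). We then reach a fixed type by linearly many moves (Section 5.2). Finally, we morph between two representations of that type (Section 5.3).

### 5.1 Moving a Corner

**Lemma 9.** *Let $R$ be a generic representation of type $\sigma$. Let $\sigma'$ arise by a move in a component of $G$, and suppose that $\sigma'$ is feasible on that component. Then $R$ can be morphed in at most three steps, without creating corners, into a generic representation of type $\sigma'$.*

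*Proof.* Frame $R$. By Lemma 3, both $B_\sigma$ and $B_{\sigma'}$ have angle assignments, where the other components keep their actual angles. We will change one row at a time, which is a linear morph by Lemma 1, and certify the intermediate placements by Lemma 7. Two systems are *equivalent* if their equations are invertible linear combinations of each other.

*Case 1: a deletion of a corner $c$.* Take a collar filling and a full system for $R$. Change the row of $c$ to the average of its two neighbors in $B_\sigma$. Before the end, the system is full for $B_\sigma$. At the end, it is full for $B_{\sigma'}$ with one edge subdivided by the flat vertex $c$.

*Case 2: a turn or a jump starting in $\alpha_1$.* Let $z$ be the contact point of the edge $(u,v)$, and let $c$ be the free corner of $v$ just before it. Let $y,c,z,y'$ be consecutive on the boundary of $v$. Contract $cz$ to a non-flat vertex $m$. This gives a pattern $B^*$ in which $u$ and $v$ touch corner to corner.

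In $B_{\sigma'}$, the moved corner is also joined to the contact point by an edge of its flat pair. Contracting that edge gives the same pattern $B^*$. We pass from $B_\sigma$ to $B^*$ and then, by the reverse construction, to $B_{\sigma'}$.

Take a collar filling $H$ and a full system for $R$. The equation of $z$ is $p(z)=\lambda p(c)+(1-\lambda)p(y')$. Substitute it into the equation of $c$. This gives an equivalent system in which $c$ has arcs to $y$, to $y'$, and to its Steiner neighbors. In the first step, raise $\lambda$ to 1. For $\lambda<1$ we can undo the substitution, so the system is equivalent to a full one for $B_\sigma$.

For $\lambda=1$ we obtain a system on the rich filling $H/cz$ of $B^*$. It is full, except that $m$ has arcs only to $y$, to $y'$, and to the Steiner neighbors of $c$. To see that it is admissible, take the angle assignment of $B_\sigma$ and merge the hole angles $\gamma$ at $z$ and $\gamma_c$ at $c$ into one of measure $\gamma+\gamma_c-\pi>0$. This is an angle assignment of $B^*$. The sectors at $m$ in (A4) are the merged angle, which is open, the corner of $v$, and a sector of measure $\pi-\gamma$. So (A4) holds.

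Each hole angle at $m$ contains at least five Steiner edges. Split $m$ as $B_{\sigma'}$ requires, dividing the Steiner edges of the affected angle at a middle edge, which both new vertices keep. This gives a rich filling of $B_{\sigma'}$. Applying the previous two paragraphs to this filling yields a second row for $m$, with all other rows on $H/cz$ unchanged. This system is admissible for the angle assignment that comes from $B_{\sigma'}$.

In the second step, change the row of $m$ to this second row. The intermediate systems contain all arcs of an admissible system, so they are admissible. In the third step, lower the parameter $\lambda$ of the new contact point from 1 to $1/2$.

*Case 3: a turn from $\alpha_3$ to $\alpha_4$.* Let $z$ be the corner of $u$ that touches $v$, and let $c$ be the free corner of $u$ just before it. Let $f$ be the face of $\alpha_3$ and $f'$ the face of $\alpha_4$. We lay the side $cz$ onto $v$ and then lift $z$.

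The edge $zc$ forms a hole angle smaller than $\pi$ with an edge on the boundary of $v$. Subdivide the latter by a flat vertex $y$, so close to $z$ that the triangle $zyc$ is empty. Add the edge $cy$ and make this triangle solid. Call the resulting pattern $B^+$.

Obtain $B^*$ from $B^+$ by deleting $zy$ and letting the side of $v$ run through $z,c,y$, with all three vertices flat. The two patterns have the same holes, so a rich filling of $B^+$ yields one of $B^*$.

We claim that $B^*$ has an angle assignment. Use the shares from Lemma 3. In $\sigma$, let $\gamma$ be the share that $z$ gives to $f$. In $\sigma'$, the contact corner is $c$ and $z$ is free; let $\delta'$ be the share that $c$ gives to $f'$. Denote the interior angles in the two assignments by $\beta$ and $\beta'$. Average the assignments with weights $1-t$ and $t$, where $(1-t)\gamma=t\delta'$, and denote the averaged interior angles by $\bar\beta$. Together, $c$ and $z$ now give $f$ the amount

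$$(1-t)(1-\beta_c+\gamma)+t(1-\beta'_c-\delta')=1-\bar\beta_c .$$

Their shares sum to 2, so they give $1-\bar\beta_z$ to $f'$. These are exactly the hole angles that $B^*$ requires at $c$ and $z$. This proves the claim.

Take a collar filling and a full system for the drawing of $B^+$. Change the row of $c$ to the average of $z$ and $y$. Before the end, the system is full for $B^+$. At the end, we can use the equation of $c$ to rewrite those of $z$ and $y$, obtaining an equivalent full system for $B^*$. Now the side $cz$ lies in the interior of a side of $v$. By Lemma 2(a), one more step reduces this contact to $c$, which gives the type $\sigma'$. ∎

### 5.2 A Routing Algorithm

Let $G$ be connected. A type is *sparse* if $s_f\le0$ for every bounded face $f$. It is *nearly sparse* if this holds after disregarding at most one free corner.

We fix a sparse type $\tau$ with $k_v=3$ for all $v$. For $n\le2$, any type with $k_v=3$ will do. Otherwise, add edges to $G$ to obtain a triangulation whose outer face lies in that of $G$. A bounded face $f$ receives $\ell_f-3$ new edges. Orient the inner edges as in Section 2 and the outer edges arbitrarily. Replace each new edge by a free corner of its tail. Finally, give the three outer vertices their missing corners in the outer face.

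**Lemma 10.** *Every nearly sparse type has a plan.*

*Proof.* For a sparse type, take the zero flow. Otherwise exactly one face $f_0$ has positive surplus, and $s_{f_0}=1$. It suffices to find a path of positive capacity from $f_0$ to the outer face or to a cell of negative surplus. Suppose that there is none.

Let $U$ and $A$ be the vertices and faces reachable from $f_0$. All angles at vertices of $U$ are reachable. So all faces incident to $U$ lie in $A$, and all edges entering $U$ start in $U$. Moreover, all free corners in faces of $A$ belong to $U$. Let $E(U)$ be the set of edges with an end in $U$. Counting the corners of $U$ gives

$$3|U|=|E(U)|+\sum_{f\in A}(\ell_f-3)+1 .$$

In $\tau$, each corner of $U$ is used by an edge of $E(U)$ or is free in a face of $A$. Hence $3|U|\le|E(U)|+\sum_{f\in A}(\ell_f-3)$, a contradiction. ∎

**Lemma 11.** *A type with $N$ corners that has a plan can be transformed into $\tau$ by $O(N)$ moves, so that every intermediate type has a plan.*

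*Proof.* We proceed in three phases.

*Phase 1: reaching a sparse type.* Cancel all flow on cycles $f\to\alpha\to f$. If $s_f>0$, then some arc $f\to\alpha$ carries flow, so $\alpha$ contains a free corner. A unit of flow continues from $\alpha$ in one of two ways.

- It goes to the vertex $v$ of $\alpha$. Then $s_v<0$, so $k_v\ge4$. Delete the corner and remove the unit from $f\to\alpha\to v$.
- It goes through the gate of $\alpha$ to an angle $\alpha'$ in a face $f'$. Move the corner to $\alpha'$. Remove the unit from the three arcs leading from $f$ to $\alpha'$, and put it on $f'\to\alpha'$.

In both cases, the surpluses change exactly as the net outflows do. The only arc that can disappear from the network leaves the gate just vacated, so it carries no flow. Thus we have a plan for the new type. Each move reduces the number of corners or the number of used gates. After $O(N)$ moves we reach a sparse type $\sigma$.

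From now on we move one free corner at a time, the *token*. The type will always be sparse if the token is disregarded, so Lemma 10 provides the plans.

*Phase 2: correcting the free corners.* Define a directed multigraph $D$ on the cells, with

- an arc $v\to u$ for each edge directed $(u,v)$ in $\sigma$ and $(v,u)$ in $\tau$;
- an arc $f\to v$ for each free corner of $v$ in $f$ in the type $\sigma$;
- an arc $v\to f$ for each free corner of $v$ in $f$ in the type $\tau$.

A vertex $v$ has out-degree at most 3 in $D$, and its in-degree exceeds its out-degree by $k_v-3$. At a face $f$, the out-degree minus the in-degree is $F_f(\sigma)-F_f(\tau)$.

Decompose $D$ into cycles and paths, where the paths lead from nodes with excess out-degree to nodes with excess in-degree. Every path starts at a face. Execute all paths, and all cycles that contain a face, one after the other, starting each cycle at a face:

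- For $f\to v$, take the corresponding free corner as the token.
- For $v\to u$, turn the token until it is just before the edge, and jump.
- For $v\to f$, turn the token to the angle prescribed by $\tau$, and leave it there.
- If a path ends at a vertex, delete the token. Exactly $k_v-3$ paths end at $v$, so this is allowed.

Apart from the token, a face $f$ never holds more than $\max\{F_f(\sigma),F_f(\tau)\}$ free corners. Each vertex $v$ costs $O(\deg v)$ turns. Afterwards every vertex has three corners, and the free corners agree with $\tau$.

*Phase 3: reversing the remaining cycles.* The remaining arcs form an Eulerian digraph on the vertices of $G$. Call its connected components, including single vertices, *groups*. With the token at an unmarked vertex $v$, the procedure VISIT$(v)$ does the following.

Mark the group of $v$. Lead the token along an Euler tour of this group back to $v$, jumping along each arc. The first time the token is at a vertex $x$ of the group, let it turn once around $x$. Whenever it is about to cross an edge $(y,x)$ with $y$ unmarked, replace this turn by an excursion: jump to $y$, call VISIT$(y)$, turn until the token is just before the same edge, and jump back. The excursion restores the edge and leaves the token where the turn would have left it.

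While some unmarked vertex has a free corner, take that corner as the token, call VISIT, and turn the token back to its angle. At the end, the set $U$ of unmarked vertices has no free corner and no edge directed to a marked vertex. So $U$ spans $3|U|$ edges, and by planarity it is empty.

We have therefore reached $\tau$. In this phase the token makes a bounded number of rounds around each vertex, so there are $O(N)$ moves. ∎

### 5.3 Morphing Drawings with the Same Pattern

**Theorem 2.** *Any two drawings of a pattern $B$ with $N$ vertices are joined by $O(N)$ linear morphs during which the placement is always a drawing of $B$.*

*Proof.* Suppose first that $B$ is connected and framed, with the same frame in both drawings. The graph formed by $B$ and its collars depends only on $B$. Consider the system that satisfies (A1) with equal weights, and in which every other non-root is the average of its neighbors in this graph. Each hole has a single collar, so this system is admissible.

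For each of the two drawings, take a collar filling and a full system. Replace the rows, one at a time, by those of the system just described. All intermediate systems contain its arcs and satisfy (A1), so they are admissible. By Lemmas 1 and 7, both drawings reach the same drawing in $O(N)$ steps.

In general, add a common frame. We reduce to the connected case by treating each of the two drawings as follows.

*Separating the components.* Take a collar filling and a full system. For each component $C$ other than the frame, let $Z_C$ be the ring along its outer face. Remove the arcs from $Z_C$ to $C$, one row at a time. The system stays admissible, since (A3) concerns only outer boundaries of holes.

Now no arc enters the interior of $Z_C$ from $Z_C$ or its exterior. Apply Lemma 6 to the graph with this interior deleted. It shows that $Z_C$ is a convex polygon. This polygon contains only $C$ and the components nested in $C$, so we can shrink its contents towards any interior point in one step.

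*Lining them up.* Process the holes from the outside in. Let $f$ be a hole whose outer boundary has length $L$ and whose inner boundaries belong to $C_1,\dots,C_r$. Fix an angle $\alpha$ of its outer boundary, the same in both drawings. Triangulate the region within this boundary, ignoring the $C_i$, and root the dual tree at a triangle incident to $\alpha$.

Represent each $C_i$ by a generic point inside $Z_{C_i}$. Working from the leaves, move all points of a triangle into its parent in two steps: contract them towards an interior point of the common edge, and translate them just across it. In the root triangle, move the points one by one until they appear in the order $C_1,\dots,C_r$ as seen from the apex of $\alpha$.

This is a collision-free motion of points with $O(L+r)$ steps. If we first shrink the contents of each $Z_{C_i}$ sufficiently, they can follow their point by translations. Over all holes this takes $O(N)$ steps.

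*Connecting them.* Join a fixed outer angle of each $C_i$ to $\alpha$ by a polygonal path with $O(|C_i|)$ bends. Such a path is found by triangulating the region between $C_i$ and a tiny enclosing triangle, and then continuing straight to the apex of $\alpha$. Subdivide corresponding paths so that they have the same number of vertices in both drawings, all of them non-flat.

We now have two drawings of the same connected framed pattern with $O(N)$ vertices. A morph between them restricts to a morph of $B$. ∎

Without flat vertices and solid faces, this is the bound of Alamdari et al. [2].

A *contact system of segments* is a set of segments in which any two share at most one point, and this point is an endpoint of at least one of them. Any number of segments may meet in a point. Place a vertex at every endpoint, and make it flat if it is interior to a segment. Two systems are *equivalent* if they give the same pattern, with corresponding segments forming the same paths.

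**Corollary 1.** *Any two equivalent contact systems of $n$ segments are joined by a piecewise linear morph of length $O(n)$ through equivalent systems.*

We can now prove the main result.

**Proof of Theorem 1.** By Lemma 2, $O(n)$ steps make both representations generic with $O(n)$ corners. Treat the components of $G$ one after the other. By Lemmas 3 and 4, the type of a component has a plan. Lemma 11 gives a sequence of moves to the fixed type $\tau$ of this component, in which every type has a plan.

Inductively, the current type has a drawing. The next type is then feasible by Lemma 5, and Lemma 9 reaches it in at most three steps. No polygon ever gains a corner.

After $O(n)$ steps in total, the two representations are drawings of the same pattern, and all their polygons are triangles. Theorem 2 joins them in $O(n)$ further steps. ∎

Angelini et al. [3] morph any RT-representation of a triangulation, in $O(n)$ steps, into one in which no three triangles meet. Hence *all* pairs of RT-representations of a triangulation, including degenerate ones, can be morphed in $O(n)$ steps through general triangles.

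## 6 Lower Bounds

We adapt the spiral argument of Alamdari et al. [2].

**Theorem 3.** *The $n$-vertex path has two triangle contact representations such that every piecewise linear morph between them has length at least $n/8-2$, even if arbitrary convex polygons are allowed.*

*Proof.* In a representation, choose an interior point $o_i$ of the $i$-th polygon and a point $z_i$ of the $i$-th contact. The polygonal path $o_1z_1o_2\cdots z_{n-1}o_n$ never reverses its direction at a vertex. So its total signed turning angle $T$ depends continuously on these points.

Take a straight polygonal path with $n$ edges and a rectilinear spiral with $n$ edges. In both, replace each edge by a very thin triangle with that edge as its base and with its apex near the midpoint. Let the $o_i$ be the centroids. The two values of $T$ differ by at least $(n-2)\pi/2$.

Consider a morph of length $\ell$. During a step, let $o_i$ be the average of the listed boundary points of its polygon. Before, between, and after the steps, move $o_i$ linearly within the resting polygon to its next position. This gives $2\ell+1$ phases. In each phase, the vectors $o_2-o_1$ and $o_n-o_{n-1}$ change linearly and never vanish, so each turns by less than $\pi$. Let $\varphi$ and $\psi$ be continuous arguments of these two vectors.

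The first and last edges of the path have arguments $\varphi+\varepsilon_1$ and $\psi+\varepsilon_2$ with $|\varepsilon_1|,|\varepsilon_2|<\pi$. This follows by considering a line that separates the two polygons involved. The quantity $T-(\psi+\varepsilon_2)+(\varphi+\varepsilon_1)$ lies in $2\pi\mathbb Z$ and is a continuous function of the time and the $z_i$. Its domain is compact and has a non-empty convex fiber at each time, so the domain is connected and the quantity is constant.

Thus $(n-2)\pi/2\le2\pi(2\ell+1)+4\pi$, which gives the bound. ∎

The condition $k\ge3$ in Theorem 1 is also needed.

**Proposition 1.** *The triangular prism has two contact representations by segments, with the same embedding, that admit no morph in which no three segments meet.*

*Proof.* The three outer segments enclose a triangle that contains the three inner ones. Each inner segment uses one endpoint to touch its outer neighbor. The three remaining endpoints are needed for the three inner contacts. So each inner contact is an endpoint of exactly one segment, which orients the inner cycle. Each of the two alternatives for an edge is a closed condition, so this orientation is constant during a morph.

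Both cyclic orientations occur. Take two concentric homothetic equilateral triangles. Extend the sides of the inner one, all clockwise or all counter-clockwise, until they hit the outer one. ∎

## 7 Conclusions and Open Problems

Contact representations by triangles, or by convex polygons with any larger bound on the number of corners, can always be morphed into each other. The worst-case number of steps is $\Theta(n)$, as it is for straight-line drawings.

Our construction uses small perturbations and solutions of Tutte-type systems, and we have no polynomial bound on its resolution. Can such a bound be achieved when the input lies on a polynomial grid? We have also excluded points shared by three polygons. These can be removed from RT-representations of triangulations, but we do not know whether Theorem 1 holds for all inputs that contain them. Finally, Corollary 1 and Proposition 1 leave open which inequivalent segment representations of a graph can be morphed into each other.
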